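\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\col}{\mathrm{Col}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\ins}{\trianglelefteq}

\title[Generic extendibility and Woodin cardinals]{Generic extendibility and a proper class of Woodin cardinals}
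\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The existence of three generically extendible cardinals is equiconsistent with a proper class of Woodin cardinals. So are the existence of a generically extendible limit cardinal, and the indestructible generic extendibility of $\om_1$. By contrast, two generically extendible cardinals are equiconsistent with two virtually extendible cardinals. The lower bounds come from a dichotomy in $\ZFC$: either some inner model has a proper class of Woodin cardinals, or there is a core model over some set.
\end{abstract}
\maketitle

\section{Introduction}

The following notion is due to Ikegami and was investigated by Usuba \cite{U}.

\begin{define}
An uncountable cardinal $\ka$ is \emph{generically extendible} if for each $\alpha>\ka$, some generic extension $V[G]$ contains an elementary embedding $j:V_\alpha\to V_\beta^{V[G]}$ with $\crit(j)=\ka$ and $j(\ka)>\alpha$.
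\end{define}

If the target is required to be $V_\beta$ instead, we get the \emph{virtually extendible} cardinals (see \cite{GS}), which can exist in $L$.

Given a proper class of Woodin cardinals, the stationary tower makes every regular uncountable cardinal generically extendible (see \cite{L} and \cite[Section 1]{U}). This hypothesis can be very wasteful: Usuba showed that the generic extendibility of $\om_1$, and likewise that of $\om_2$, is equiconsistent with a virtually extendible cardinal. From a generically extendible cardinal above $\om_2$ he obtained $0^\#$, and he noted that one also gets an inner model with a measurable cardinal. These appear to be the best published lower bounds. He asked for the exact strength above $\om_2$, and whether two virtually extendible cardinals suffice to handle $\om_1$ and $\om_2$ together.

Our main result shows that the whole proper class of Woodin cardinals is needed almost at once.

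\begin{thm}\label{main}
The following are equiconsistent over $\ZFC$:
\begin{enumerate}
\item There is a proper class of Woodin cardinals.
\item Every regular uncountable cardinal is generically extendible.
\item There are three generically extendible cardinals.
\item There are two generically extendible cardinals, the larger of which is above $\om_2$.
\item There is a generically extendible limit cardinal.
\item $\om_1$ is generically extendible, and remains so after every $\sigma$-distributive forcing.
\end{enumerate}
In fact, each of (2)--(6) implies that there is an inner model with a proper class of Woodin cardinals.
\end{thm}

For comparison with (6), it is shown in \cite[Section 6]{U} that indestructibility by all $\om_1$-preserving forcings gives every set a sharp. The number three in (3) cannot be lowered, because the second of Usuba's questions has a positive answer.

\begin{thm}\label{two}
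The following are equiconsistent over $\ZFC$:
\begin{enumerate}
\item There are two virtually extendible cardinals.
\item There are two generically extendible cardinals.
\item Both $\om_1$ and $\om_2$ are generically extendible.
\end{enumerate}
\end{thm}

Theorem \ref{main} answers the first question except in one configuration, which we do not settle: there is exactly one generically extendible cardinal, and it is a successor above $\om_2$.

The lower bounds rest on the next theorem, which does not mention generic extendibility. Roughly, a \emph{core model over $x$} is an extender model containing $x$ which is locally definable, is unchanged by forcing, and satisfies weak covering (Definition \ref{coredef}).

\begin{thm}\label{dich}
Either there is an inner model with a proper class of Woodin cardinals, or there is a core model over some set.
\end{thm}

The first alternative cannot be strengthened, since a proper class of Woodin cardinals rules out the second (Section 5).

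Jensen and Steel \cite{JS} constructed the core model in $\ZFC$ when no inner model has a Woodin cardinal. Steel \cite{St2} studied core models with infinitely many Woodin cardinals below a measurable cardinal, where the main difficulty is the iterability of $K^c$ for uncountable trees. To our knowledge, the idea of changing the base set until $K^c$ becomes iterable goes back to that work and to Woodin. A failure of iterability produces a Woodin cardinal, but it is not clear that such cardinals can be stacked through limit stages. We show instead that every obstruction to the core model causes a descent in a well-founded order, so that limit stages never arise. The construction of the core model itself is quoted from the literature, in a relativized form which is stated and discussed as Fact \ref{coreth}.

Section 2 proves Theorem \ref{two}. Section 3 collects the inner model theory that we quote, and Section 4 proves Theorem \ref{dich}. Theorem \ref{main} is proved in Sections 5 and 6.

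We close with some notation. Generic extensions are by set forcing, and $V$ counts as one. We write $o(M)$ for $M\cap\Ord$, $M|\gamma$ for the initial segment of a premouse $M$ of height $\gamma$, and $M\ins N$ if $M$ is an initial segment of $N$. For an iteration tree $\cT$ of limit length, $M(\cT)$ is its common part and $\delta(\cT)=o(M(\cT))$.

\section{Generic extendibility of both $\om_1$ and $\om_2$}

We start from three results of Usuba.

\begin{fact}[Sections 2 and 3 of \cite{U}]\label{usuba}
\begin{enumerate}
\item A generically extendible cardinal is virtually extendible in $L$.
\item If $\ka$ is virtually extendible, then $\om_1$ is generically extendible after forcing with $\col(\om,{<}\ka)$.
\item If $\ka$ is virtually extendible, then some subcomplete forcing makes $\ka=\om_2$ generically extendible.
\end{enumerate}
\end{fact}

A transitive set $N$ is \emph{full} if for some $\gamma>0$, $L_\gamma(N)\models\ZFC^-$ and every function in $L_\gamma(N)$ from an element of $N$ into $N$ has its range in $N$. The following is part of the definition of subcompleteness.

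\begin{fact}[Jensen \cite{J}]\label{subc}
Let $\bbP$ be subcomplete and $\theta$ a sufficiently large cardinal. Let $N=L_\tau[A]\models\ZFC^-$, where $\theta<\tau$ and $H_\theta\subseteq N$. Let $\sigma:\bar N\to N$ be elementary, with $\bar N$ countable and full, and let $\sigma(\bar\theta,\bar\bbP,\bar s)=(\theta,\bbP,s)$. If $g$ is $(\bar N,\bar\bbP)$-generic, then some condition of $\bbP$ forces that there is an elementary $\sigma':\bar N\to N$ which agrees with $\sigma$ on $\bar\theta,\bar\bbP,\bar s$ and maps $g$ into the generic filter.
\end{fact}

The next proposition is an analogue of Usuba's preservation theorem for proper forcing. Fuchs \cite{F} has combined subcompleteness with virtual embeddings in the study of resurrection axioms.

\begin{prop}\label{pres}
Subcomplete forcing preserves the generic extendibility of $\om_1$.
\end{prop}
\begin{proof}
Let $\bbP$ be subcomplete, $p\in\bbP$, and $\alpha>\om_1$ a limit ordinal with $\bbP\in V_\alpha$. It suffices to find a $(V,\bbP)$-generic $g\ni p$ such that the instance of generic extendibility at $\alpha$ holds in $V[g]$.

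Take $\theta>|V_\alpha|$ as in Fact \ref{subc}, a regular $\tau>|H_\theta|$, and a bounded $A\subseteq\tau$ coding $H_\theta$. Then $N=L_\tau[A]$ is full, as witnessed by $\tau^+$, and it stays full in all extensions. For a large $\gamma$, take $j:V_\gamma\to V_\beta^{V[G]}$ with critical point $\om_1^V$ and $j(\om_1^V)>\gamma$. In $V[G]$ the set $N$ is countable, so there is an $(N,\bbP)$-generic $g\ni p$. It is also generic over $V$.

Apply Fact \ref{subc} in $V_\beta^{V[G]}$ to $j(\bbP)$, $\sigma=j\restriction N$ and $\bar s=(V_\alpha,\om_1^V)$. We obtain a $(V[G],j(\bbP))$-generic $h$ and an embedding $\sigma':N\to j(N)$ in $V[G][h]$, which lifts to $N[g]\to j(N)[h]$. The lift restricts to an elementary embedding
\[
V_\alpha^{V[g]}\to V_{j(\alpha)}^{V[G][h]}.
\]
This embedding sends $\om_1^V$ to $j(\om_1^V)>\alpha$, and it fixes the ordinals which are countable in $V$. Finally, $V[G][h]$ is a generic extension of $V[g]$.
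\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Clearly (3) implies (2), and (2) implies (1) in $L$ by Fact \ref{usuba}(1). Let $\ka_0<\ka_1$ be virtually extendible. After forcing with $\col(\om,{<}\ka_0)$, $\om_1$ is generically extendible. The virtual embeddings for $\ka_1$ fix this poset and hence lift, so $\ka_1$ is still virtually extendible. Now apply Fact \ref{usuba}(3) and Proposition \ref{pres}.
\end{proof}

\section{Mice below a proper class of Woodin cardinals}

In this section and the next we assume:
\begin{quote}
$(*)$ No inner model of $V$ has a proper class of Woodin cardinals.
\end{quote}
We follow the conventions of \cite{St3}, and usually suppress the fine structural degrees of ultrapowers and embeddings.

A \emph{base} is a transitive set $x$ with a well-ordering in $J_1(x)$. The Woodin cardinals of an $x$-premouse are understood to lie above the rank of $x$, and embeddings of $x$-premice fix $x$ pointwise. A \emph{weasel} is a definable proper class premouse. A passive $x$-premouse $P$ can itself serve as a base. A $P$-premouse, no level of which defines a new bounded subset of $o(P)$, is identified with the corresponding $x$-premouse.

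All our premice are \emph{small}: for no extender $E$ on the sequence of $M$ is $\crit(E)$ a limit of Woodin cardinals of $M|\lh(E)$. By reflection, this implies
\begin{equation}\label{tame}
\text{if $\delta$ is Woodin in $M|\lh(E)$, then $\delta<\crit(E)$.}
\end{equation}

For a countable premouse or phalanx, a \emph{strategy} is an $(\om_1,\om_1+1)^*$-iteration strategy, so it acts on stacks of normal trees. \emph{Iterable} means having a strategy. A premouse or phalanx is \emph{countably iterable} if its countable elementary substructures have iterable collapses. A \emph{mouse} is a countably iterable premouse. \emph{Fully iterable} means iterable for stacks of all set lengths (for phalanxes, for normal trees of all set lengths). A weasel has one of these properties if all its initial segments do.

A \emph{hull} is a countable $Z\prec V_\Theta$ containing the objects under discussion, where $V_\Theta$ is sufficiently elementary in $V$. Its transitive collapse is called $H$, and $\bar a$ is the image of $a\in Z$. ``Almost all hulls'' means club many.

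A premouse $M$ \emph{kills} $\delta\le o(M)$ if one can define over $M$ either a bounded subset of $\delta$ which is not in $M|\delta$, or a counterexample to the Woodinness of $\delta$ with respect to the extenders of $M|\delta$. Call $M$ \emph{plain} if it kills every $\delta\le o(M)$ above its base. For example, a premouse with a largest cardinal and no Woodin cardinal is plain.

Let $P$ be a passive premouse of height $\delta$. A \emph{Q-structure for $P$} is a $\delta$-sound premouse $Q$ extending $P$ which is countably iterable above $\delta$ and kills $\delta$, while none of its proper initial segments kills $\delta$.

Let $\cT$ be a normal tree of limit length on a plain premouse, or on a phalanx of plain premice. If $b$ is a cofinal well-founded branch, then $M_b^{\cT}$ kills $\delta(\cT)$. We let $Q(b,\cT)$ be the least initial segment which does so, replaced by its $\delta(\cT)$-core if it is not $\delta(\cT)$-sound. (No replacement occurs for trees on a sound premouse.) The branch $b$ is \emph{correct} if $Q(b,\cT)$ is a Q-structure for $M(\cT)$. A tree is \emph{correct} if it uses a correct branch at every limit stage.

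\begin{fact}[see \cite{St2}, \cite{St3}]\label{Q}
\begin{enumerate}
\item An $x$-premouse $P$ has at most one Q-structure. If it has none, then every $P$-mouse is an $x$-premouse which does not kill $o(P)$.
\item A tree has at most one correct branch. If the collapse $H$ of a hull contains the tree and the Q-structure, then it contains this branch.
\item Let $\Phi$ be a plain mouse, or a countably iterable phalanx of plain premice, and let $\cT$ be a correct putative tree on $\Phi$. For every hull, $\bar\cT$ is according to every strategy for $\bar\Phi$. Hence the models of $\cT$ are mice. If $\cT$ has limit length and $M(\cT)$ has a Q-structure, then $\cT$ has a correct branch.
\end{enumerate}
\end{fact}

The next fact is the case of unique strategies in Schlutzenberg's theorems on stacks and on generic extensions.

\begin{fact}[Schlutzenberg \cite{Schl}]\label{stacks}
Let $M$ be a plain mouse such that $M(\cT)$ has a Q-structure for every correct tree $\cT$ on $M$ of limit length. Then $M$ is fully iterable in every generic extension.
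\end{fact}

Let $\theta\ge|x|+\om_1$ be a cardinal. A \emph{$K^c$-model over $x$ for $\theta$} is the output of one of the $K^c$-constructions of \cite{JS}, carried out over $x$ in $V^{\col(\om,\theta)}$ and continued through all the ordinals. By homogeneity the construction is a class of $V$. Its levels are small, since iterating the top extender of the first level which is not small would contradict $(*)$.

\begin{fact}[\cite{ANS}, \cite{MiS}, \cite{JSSS}, \cite{JS}]\label{Kc}
These constructions converge to weasels. Let $W$ be a $K^c$-model over $x$ for $\theta$. In $V^{\col(\om,\theta)}$, $W$ is a mouse, and no coiteration of $W$ with a set $x$-premouse has length $\Ord$.
\end{fact}

Both properties pass down to $V$ and to its extensions by posets of size at most $\theta$. This is clear for the second. For the first, use the absoluteness of $(\theta^+,\theta^++1)^*$-iterability of countable premice under $\theta^+$-c.c.\ forcing \cite{Schl}.

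Let $\varphi$ be the formula expressing the inductive definition of $K$ over a base (\cite[Section 6]{St1}, \cite{JS}), with iterability read as countable iterability.

\begin{define}\label{coredef}
An $x$-weasel $K$ is a \emph{core model over $x$} if the following hold in every generic extension.
\begin{enumerate}[(K1)]
\item If $\beta=\beth_\beta$ and $x\in V_\beta$, then $\varphi$ with the parameter $x$ defines $K|\beta$ over $V_\beta$.
\item If $\la\ge\max(\om_2,|x|^+)$ is a cardinal of $K$, then $\cf((\la^+)^K)\ge|\la|$.
\item For every such $\la$, $\square_\la$ holds in $K$.
\end{enumerate}
\end{define}

A phalanx is \emph{plain} if its models are plain and $M|\nu$ has no Woodin cardinal, where $M$ is its last model and $\nu$ is the supremum of its exchange ordinals.

\begin{fact}[The core model theorem; \cite{St1}, \cite{MSS}, \cite{MS}, \cite{JS}, \cite{SZ}]\label{coreth}
Let $x$ be a base such that:
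\begin{enumerate}[(a)]
\item Every $K^c$-model over $x$ is fully iterable and has no Woodin cardinal.
\item In every generic extension, every countably iterable plain phalanx of $x$-premice is fully iterable.
\end{enumerate}
Then there is a core model over $x$.
\end{fact}

Here (K1) and (K2) correspond to \cite[Theorem 1.1]{JS}, and (K3) is from \cite{SZ}. We quote the theorem in a form more general than the printed one, so let us say what is involved. The papers \cite{St1}, \cite{MSS}, \cite{MS}, \cite{JS} work below one Woodin cardinal. That restriction makes the $K^c$-constructions converge, keeps Woodin cardinals out of the resulting weasels, and supplies the Q-structures which turn countable iterability into full iterability. These three roles are played by Fact \ref{Kc}, (a) and (b). In an extension by a poset of size at most $\theta$, one starts from a $K^c$-model for $\theta$, which lies in $V$. Relativizing the theory is standard practice; see the introduction of \cite{MSS}, and \cite{St2}, \cite{Sch}, \cite{MSW}. We do not repeat those proofs. Our task is to find a base satisfying (a) and (b), with no bound on the Q-structures given in advance.

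\section{The core model dichotomy}

Call a set premouse \emph{neat} if it is passive, satisfies $\ZFC^-$, and has a largest cardinal. When we write $W|\gamma$ for a weasel $W$ in this section, $\gamma$ is a successor cardinal of $W$. Thus $W|\gamma$ is neat.

\begin{define}
Let $N$ be a neat $x$-premouse and $R$ a neat $x$-mouse. We write $N<^*R$ (\emph{over $x$}) if for almost all hulls and every strategy $\Sigma$ for $\bar R$, there is an elementary embedding of $\bar N$ into a proper initial segment of a countable $\Sigma$-iterate of $\bar R$.
\end{define}

Suppose that $N<^*R$ over an $x$-premouse $P$, that $N$ is an $x$-premouse, and that $R$ is an $x$-mouse. Then $N<^*R$ over $x$ as well, because a strategy over $\bar x$ restricts to a strategy over $\bar P$.

\begin{lemma}\label{order}
If $N<^*R$, then $N$ is a mouse. The relation $<^*$ is transitive and has no infinite descending sequence.
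\end{lemma}
\begin{proof}
Let $\Sigma$ and an embedding of $\bar N$ be as in the definition. Pulling back the tail of $\Sigma$ gives a strategy $\Lambda$ for $\bar N$. Every stack by $\Lambda$ copies to a continuation of the stack by $\Sigma$, and this continuation begins with a drop. The first two assertions follow.

Suppose $R_{n+1}<^*R_n$ for all $n$. Take one hull which works for all $n$, and a strategy $\Sigma_0$ for $\bar R_0$. Recursively embed $\bar R_{n+1}$ into a proper initial segment of a $\Sigma_n$-iterate of $\bar R_n$, and let $\Sigma_{n+1}$ be the pullback. Copying all these stacks gives a countable stack by $\Sigma_0$ whose branch drops infinitely often. This is impossible.
\end{proof}

The following comparison is well known. It is used, much as in Lemma \ref{cut}(1) below, by Schindler \cite{Sch}.

\begin{lemma}\label{beat}
Let $N$ be countable and neat, let $\delta$ be Woodin in $N$, and suppose that $N$ is iterable above $\delta$. Let $Q$ be a Q-structure for $N|\delta$, and $\Sigma$ a strategy for $Q$ above $\delta$. Then $N$ embeds elementarily into a proper initial segment of a countable $\Sigma$-iterate of $Q$.
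\end{lemma}
\begin{proof}
Coiterate $N$ and $Q$, with last models $N'$ and $Q'$. By \eqref{tame}, all critical points are above $\delta$.

Suppose that the $Q$-side does not drop and $Q'\ins N'$. As $Q$ is $\delta$-sound, it is coded by a theory $t\subseteq\delta$, and $t$ is still definable over $Q'$. Every subset of $\delta$ definable over an initial segment of $N'$ belongs to $N$. So $Q\in N$, contrary to the Woodinness of $\delta$.

Hence the $N$-side does not drop and $N'\ins Q'$. The two models differ, since $N'\models\ZFC^-$ and $\rho_\om(Q')<o(Q')$.
\end{proof}

Call an $x$-weasel \emph{good} if it is fully iterable, has no Woodin cardinal, and has no coiteration of length $\Ord$ with a set $x$-mouse. We want to compare a good weasel with a mouse which has a Woodin cardinal. Such a comparison may break down for lack of a branch, but it can be completed after passing to a hull.

\begin{lemma}\label{compare}
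Let $W$ be a good $x$-weasel.
\begin{enumerate}
\item Every plain $x$-mouse $P$ is fully iterable. If $P$ is also neat, then $P<^*W|\gamma$ for some $\gamma$.
\item Let $P\models\ZFC$ be an $x$-mouse of height $\delta$ with no Woodin cardinal. There are $\gamma$ and a correct tree $\cS$ on $W|\gamma$ such that almost all hulls have the following property.

Let $M$ be a countable iterable $\bar x$-premouse such that $M|\bar\delta=\bar P$ and $\bar\delta$ is Woodin in $M$. Suppose that $M$ is neat or is a Q-structure for $\bar P$. Then there is an iteration map $i:M\to M'$, given by a tree based on $\bar P$, such that some initial segment of a model of $\bar\cS$ is a Q-structure for $M'|i(\bar\delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases coiterate $P$ with $W$, producing trees $\cU$ on $P$ and $\cS$ on $W$. At a limit stage $\la$, extend $\cS$ by its correct branch. This gives a Q-structure $Q_\la$ for the common part. Extend $\cU$ by its correct branch if there is one, and stop otherwise. Stop also if an ill-founded ultrapower appears.

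Since $W$ is good, the process ends at a set stage, and we may regard $\cS$ as a tree on $W|\gamma$ for a large $\gamma$. If the process ends with a successful comparison, then the $P$-side does not drop and its last model $P'$ is an initial segment of the last model $W'$ of $\cS$. This is because a weasel cannot be an initial segment of a set.

(1) By Fact \ref{Q}(3), the comparison is successful. So $P$ embeds into an initial segment of an iterate of $W$, and is fully iterable. If $P$ is neat, the embedding is elementary and the initial segment is proper. In any hull, $\bar\cS$ is according to every strategy for $\overline{W|\gamma}$. Thus $P<^*W|\gamma$.

(2) Fix a hull, $M$, and a strategy $\Lambda$ for $M$. We run $\bar\cU$ on $M$ for as long as it agrees with $\Lambda$. If $M$ is a Q-structure, we do this at the least degree $n$ such that $\bar\delta$ is killed in an $r\Sigma_{n+1}$ way. In either case $\bar\delta$ is regular with respect to the functions used in the ultrapowers. So the models of $\bar\cU$ are the images of $\bar P$ along non-dropping branches, and the two versions of the tree have the same models after a drop.

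Suppose that we have reached a limit stage $\la$, and let $c$ be the branch chosen by $\Lambda$. If $c$ does not drop and $i_c(\bar\delta)=\delta(\bar\cU\restriction\la)$, then $i=i_c$ is as required, as witnessed by $\bar Q_\la$. Otherwise $c$ drops or $\delta(\bar\cU\restriction\la)<i_c(\bar\delta)$. Since $\bar P$ has no Woodin cardinal, $Q(c,\bar\cU\restriction\la)$ is then defined for the tree on $\bar P$. It is iterable, so it equals $\bar Q_\la$. By Fact \ref{Q}(2), $c\in H$. Hence the process did not stop at $\la$, and $\bar\cU$ chose $c$.

So we may assume that all of $\bar\cU$ is according to $\Lambda$ and that the process did not stop at a limit stage. Then no ill-founded model appears, and the comparison is successful. The model $W'$ kills $o(P')$: either it has no Woodin cardinal, or it results from a drop and projects below $o(P')$. The extenders used in $\cS$ have length less than $o(P')$, so the least initial segment of $W'$ which kills $o(P')$ is $o(P')$-sound. It is therefore a Q-structure for $P'$. Let $i$ be the embedding along the main branch of $\bar\cU$, applied to $M$.
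\end{proof}

The uniformity in the next lemma is essential.

\begin{lemma}\label{uniform}
Let $W$ be a good $x$-weasel. Every neat $x$-mouse $N$ satisfies $N<^*W|\gamma$ for some $\gamma$. If $N$ has a Woodin cardinal and $\delta$ is the least one, then $\gamma$ can be chosen to depend only on $N|\delta$.
\end{lemma}
\begin{proof}
If $N$ has no Woodin cardinal, use Lemma \ref{compare}(1). Otherwise take $\gamma$ and $\cS$ from Lemma \ref{compare}(2) for $P=N|\delta$. Fix a suitable hull and a strategy $\Sigma$ for $\overline{W|\gamma}$. We get an elementary $i:\bar N\to N'$, and a Q-structure $Q$ for $N'|i(\bar\delta)$ which is an initial segment of a model of $\bar\cS$. The tree $\bar\cS$ is according to $\Sigma$. Apply Lemma \ref{beat} to $N'$, $Q$ and the tail of $\Sigma$.
\end{proof}

\begin{define}
A passive $x$-premouse $P$ is \emph{bounded over $x$} if there is a neat $x$-mouse $R$ such that every neat $P$-mouse $N$ is an $x$-premouse with $N<^*R$. We call $R$ a \emph{bound} for $P$.
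\end{define}

Let $W$ be a $K^c$-model over $x$. By $(*)$, its Woodin cardinals form a set. Let $W^-=x$ if this set is empty, and otherwise let $W^-$ be the initial segment of $W$ whose height $\eta$ is its supremum. By smallness, no extender on the sequence of $W$ has $\crit(E)\le\eta<\lh(E)$. So $W$ is a $W^-$-weasel with no Woodin cardinal.

\begin{lemma}\label{cut}
Let $W$ be a $K^c$-model over $x$, and suppose that nothing is bounded over $x$.
\begin{enumerate}
\item $W$ is fully iterable as a $W^-$-weasel.
\item $W$ is a good $W^-$-weasel. Every neat $W^-$-mouse $N$ is an $x$-mouse, and $N<^*W|\gamma$ over $x$ for some $\gamma>o(W^-)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose not. By Fact \ref{stacks} there are $R=W|\gamma$ and a correct tree $\cT$ on $R$, above $W^-$, such that $P=M(\cT)$ has no Q-structure. We show that $R$ is a bound for $P$ over $x$.

Let $N$ be a neat $P$-mouse. By Fact \ref{Q}(1), $N$ is an $x$-premouse in which $\delta(\cT)$ is Woodin. Take a hull and a strategy $\Sigma$ for $\bar R$ over $\bar x$. Since $R$ is plain over $W^-$, the tree $\bar\cT$ is according to $\Sigma$. Let $b=\Sigma(\bar\cT)$. Then $Q(b,\bar\cT)\ins M_b^{\bar\cT}$ is a Q-structure for $\bar P$. Lemma \ref{beat}, applied to it and $\bar N$, shows that $N<^*R$.

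(2) If $W^-\ne x$, we first check that every $W^-$-mouse is an $x$-premouse. Otherwise, let $M$ be the first level of some $W^-$-mouse which defines a new bounded subset $a$ of $\eta=o(W^-)$. Then $M$ is a (possibly unsound) $x$-premouse, and it is plain over $W^-$. Coiterate it with $W$ as in Lemma \ref{compare}(1). By (1) and Fact \ref{Kc}, the comparison is successful, and $M$ iterates above $\eta$ to an initial segment of an iterate of $W$. So $a\in W$. As $\eta$ is a cardinal of $W$, we get $a\in W^-$, a contradiction.

Now Fact \ref{Kc} shows that $W$ is good over $W^-$. By Lemma \ref{uniform}, $N<^*W|\gamma$ over $W^-$ for some $\gamma$. The same relation then holds over $x$, and $N$ is an $x$-mouse by Lemma \ref{order}.
\end{proof}

\begin{prop}\label{base}
There is a base $x$ such that every $K^c$-model over $x$ is good.
\end{prop}
\begin{proof}
\begin{claim}
There is a base $y$ over which nothing is bounded.
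\end{claim}
\begin{proof}[Proof of Claim]
Otherwise we can choose a base $P_0$ and, for each $n$, a premouse $P_{n+1}$ which is bounded over $P_n$, with bound $R_n$. By Lemma \ref{order}, every neat $P_{n+1}$-mouse is a $P_n$-mouse. Hence all the $R_n$ are $P_0$-mice. Since $R_{n+1}$ is a neat $P_{n+1}$-mouse, $R_{n+1}<^*R_n$ over $P_n$, and therefore over $P_0$. This contradicts Lemma \ref{order}.
\end{proof}

Let $W_0$ be a $K^c$-model over $y$, and put $x=W_0^-$. By Lemma \ref{cut}, $W_0$ is a good $x$-weasel and every neat $x$-mouse is a $y$-mouse. A premouse bounded over $x$ would thus be bounded over $y$, with the same bound. So nothing is bounded over $x$.

Let $W$ be any $K^c$-model over $x$. By Lemma \ref{cut}, it suffices to show that $W$ has no Woodin cardinal. Suppose that it has one. The mice $W|\gamma$ with $\gamma>o(W^-)$ have the same least Woodin cardinal and agree below it. By Lemma \ref{uniform}, there is a single $\gamma_0$ with $W|\gamma<^*W_0|\gamma_0$ for all these $\gamma$. By Lemma \ref{cut}(2) and transitivity, every neat $W^-$-mouse is then $<^*W_0|\gamma_0$ over $x$. So $W^-$ is bounded over $x$, a contradiction.
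\end{proof}

It remains to treat phalanxes. We do not know that ``nothing is bounded over $x$'' is preserved by forcing, so we use only the existence of a good weasel. Note that the proof of Lemma \ref{compare} did not use $(*)$.

\begin{prop}\label{phalanx}
Suppose that every $K^c$-model over $x$ is good. Then in every generic extension, every countably iterable plain phalanx of $x$-premice is fully iterable.
\end{prop}
\begin{proof}
Work in the extension. Let $W$ be a $K^c$-model over $x$ for some $\theta$ at least the size of the poset. By Facts \ref{stacks} and \ref{Kc}, $W$ is still good. Let $\Phi$ be the phalanx and $\cT$ a correct tree on it of limit length. By Fact \ref{Q}(3), it suffices to show that $P=M(\cT)$ has a Q-structure. Suppose that it has none. Then $P\models\ZFC$. Put $\delta=o(P)$.

\emph{Case 1: $P$ has a Woodin cardinal.} Let $\eta$ be the least one. Since $\Phi$ is plain, its exchange ordinals are at most $\eta$. Let $E_\alpha$ be the first extender used in $\cT$ whose length exceeds $\eta$. By \eqref{tame}, $E_\alpha$ and all later extenders have critical points above $\eta$. So the rest of $\cT$ is a correct tree on the mouse $M_\alpha^{\cT}$.

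This mouse is plain. That is clear if the branch to $\alpha$ does not drop. If it drops, then $M^{\cT}_\alpha$ projects below $\eta$ and has no Woodin cardinal below $\eta$. By Lemma \ref{compare}(1), $M_\alpha^{\cT}$ is fully iterable. So $P$ has a Q-structure, a contradiction.

\emph{Case 2: $P$ has no Woodin cardinal.} Given a hull, let $b$ be the branch of $\bar\cT$ chosen by a strategy for $\bar\Phi$, and let $Q=Q(b,\bar\cT)$. Then $Q$ is a Q-structure for $\bar P$ which is iterable as an $\bar x$-premouse. In particular, $P$ is a mouse. Also $Q\ne\bar P$, since $P$ does not kill $\delta$.

Take $\cS$ from Lemma \ref{compare}(2), and fix a hull with the property stated there. We get $i:Q\to Q'$ and a Q-structure $Q''$ for $Q'|i(\bar\delta)$ which is an initial segment of a model of $\bar\cS$. The premouse $Q'$ is $i(\bar\delta)$-sound, projects to or below $i(\bar\delta)$, and has $i(\bar\delta)$ as a Woodin cardinal. Comparison above $i(\bar\delta)$ gives $Q'\ins Q''$. Hence $Q'\in H$.

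Let $h$ be generic over $H$ for a collapse making $\bar P$ and $Q'$ countable. Consider the following statement:
\begin{quote}
There are a $\bar\delta$-sound premouse extending $\bar P$, which kills $\bar\delta$ while its proper initial segments do not, and an embedding of it into $Q'$, of the same degree as $i$, sending $\bar\delta$ to $i(\bar\delta)$.
\end{quote}
This is $\Sigma^1_1$ in codes belonging to $H[h]$, and $Q$ and $i$ witness it. So it holds in $H[h]$. Any such premouse is iterable above $\bar\delta$, and so equals $Q$. Thus $Q\in H[h]$ for every $h$, and it follows that $Q\in H$.

Undoing the collapse of the hull, we obtain a $\delta$-sound $Q^*$ extending $P$ which is minimal killing $\delta$, and which embeds, in some further generic extension, into an initial segment of a model of $\cS$. That initial segment is a mouse. By the absoluteness of well-foundedness, each countable elementary substructure of $Q^*$ embeds into it without further forcing. So $Q^*$ is a Q-structure for $P$, again a contradiction.
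\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}]
Assume $(*)$, and take $x$ from Proposition \ref{base}. It satisfies (a) of Fact \ref{coreth}, and it satisfies (b) by Proposition \ref{phalanx}.
\end{proof}

We used $(*)$ only for $K^c$-models and for linear iterates of levels of $K^c$-constructions. These classes are uniformly definable from set parameters, so the dichotomy is a theorem of $\ZFC$ and yields relative consistency results in the usual way.

\section{Three generically extendible cardinals}

From now on, we use only (K1)--(K3) and the acceptability of $K$. First we move the base below a given generically extendible cardinal.

\begin{lemma}\label{reflect}
If $\ka$ is generically extendible and there is a core model over some base, then there is a core model over a base in $H_\ka$.
\end{lemma}
\begin{proof}
Let $\psi(x)$ say that $x$ is a base and there is a core model over $x$. Explicitly, consider the structures which $\varphi$ defines from $x$ over the models $V_\beta^{V[G]}$, where $\beta$ is a $\beth$-fixed point of $V[G]$ above the rank of $x$. Then $\psi(x)$ says that these are forced to be $x$-premice of height $\beta$, to be lined up with those defined in further extensions, and to satisfy (K2) and (K3) below $\beta$. A failure of this is witnessed in a rank initial segment, so $\psi$ is $\Pi_2$. It is also preserved by forcing.

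Suppose $\psi(x)$. Choose $\alpha>\ka$ with $x\in V_\alpha\prec_{\Sigma_2}V$, and $j:V_\alpha\to V_\beta^{V[G]}$ with critical point $\ka$ and $j(\ka)>\alpha$. By elementarity, $\beta$ is a $\beth$-fixed point of $V[G]$, so $\Pi_2$ statements pass from $V[G]$ down to $V_\beta^{V[G]}$. Thus $x$ witnesses that $V_\beta^{V[G]}\models\exists z\in H_{j(\ka)}\,\psi(z)$. Therefore $\exists z\in H_\ka\,\psi(z)$ holds in $V_\alpha$, and hence in $V$.
\end{proof}

The next lemma pulls back a square sequence, in the manner of Solovay's proof that square fails above a supercompact cardinal. The bound $\om_2$ is needed in order to have two cofinalities to choose from. For $L$, the same threshold appears in \cite[Section 4]{U} and in R\"asch--Schindler \cite{RS}.

\begin{lemma}\label{square}
Let $K$ be a core model over $x$, and let $\gamma,\gamma'$ be limit cardinals of $K$. In no generic extension is there an elementary $\pi:K|\gamma\to K|\gamma'$ with critical point $\ka\ge\max(\om_2,|x|^+)$ such that $\pi(\ka)$ is a cardinal greater than $(\ka^+)^K$.
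\end{lemma}
\begin{proof}
Work in an extension containing such a $\pi$. The critical point $\ka$ is regular in $K$. Let $\tau=(\ka^+)^K$ and $\eta=\sup\pi[\tau]$. By (K2), $\cf(\tau)\ge\om_2$ and $\cf(\pi(\tau))\ge\pi(\ka)>\tau$. In particular, $\eta<\pi(\tau)$.

In $K|\gamma$, fix a $\square_\ka$-sequence $\vec C$ and surjections $f_\nu:\ka\to\nu$ for $0<\nu<\tau$. Let $\vec D=\pi(\vec C)$ and $\vec g=\pi(\vec f)$. Choose $\rho\in\{\om,\om_1\}$ different from $\cf(\ka)$. The set
\[
B=\{\nu<\tau\mid \cf(\nu)=\rho\text{ and }\sup\pi[\nu]\text{ is a limit point of }D_\eta\}
\]
is cofinal in $\tau$, because $\cf(\tau)>\rho$.

Let $\nu\in B$. Since $\cf(\nu)\ne\cf(\ka)$, the order type of $C_\nu$ is less than $\ka$. Hence $\pi(C_\nu)=\pi[C_\nu]$ and $\pi(\nu)=\sup\pi[\nu]$. By coherence,
\[
D_\eta\cap\pi(\nu)=D_{\pi(\nu)}=\pi[C_\nu].
\]
It follows that $D_\eta\subseteq\pi[\tau]$ and that $D_\eta$ has order type at most $\ka$. Moreover, $g_{\pi(\nu)}[\ka]=\pi[\nu]$ whenever $0<\nu<\tau$. Therefore
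\[
\pi[\tau]=\bigcup\{g_\zeta[\ka]\mid \zeta\in D_\eta,\ \zeta>0\}.
\]
The right side belongs to $K$ and has size at most $\ka$ there. The left side has order type $(\ka^+)^K$. This is a contradiction.
\end{proof}

\begin{prop}\label{bound}
If there is a core model over $x$, then no cardinal above $\mu=\max(\om_2,|x|^+)$ is generically extendible.
\end{prop}
\begin{proof}
Suppose that $\ka>\mu$ is generically extendible. Take $\beth$-fixed points $\alpha>\gamma>\ka$, and $j:V_\alpha\to V_\beta^{V[G]}$ with critical point $\ka$ and $j(\ka)>\alpha$. Then $j(x)=x$ and $j(\mu)=\mu$, so $\mu$ is still $\max(\om_2,|x|^+)$ in $V[G]$. By (K1), $j(K|\gamma)=K|j(\gamma)$. Also $j(\ka)$ is a cardinal of $V[G]$ above $(\ka^+)^K$. So the restriction of $j$ to $K|\gamma$ contradicts Lemma \ref{square}.
\end{proof}

In particular, if there is a proper class of Woodin cardinals, then there is no core model over any set. This is a form of a well-known observation of Woodin.

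\begin{thm}\label{class}
Suppose that no inner model has a proper class of Woodin cardinals. Then the class of generically extendible cardinals is empty, or consists of one successor cardinal, or equals $\{\om_1,\om_2\}$.
\end{thm}
\begin{proof}
Let $\ka_0$ be the least generically extendible cardinal. By Theorem \ref{dich} and Lemma \ref{reflect}, there is a core model over some $x\in H_{\ka_0}$. By Proposition \ref{bound}, every generically extendible $\ka$ satisfies
\[
\ka\le\max(\om_2,|x|^+)\le\max(\om_2,\ka_0).
\]
Taking $\ka=\ka_0$ shows that $\ka_0$ is a successor cardinal. If there is a generically extendible $\ka>\ka_0$, then $\ka_0=\om_1$ and $\ka=\om_2$.
\end{proof}

The case which escapes this argument is $\ka_0=|x|^+>\om_2$.

\begin{question}
Suppose that the only generically extendible cardinal is a successor above $\om_2$. Must there be an inner model with a proper class of Woodin cardinals?
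\end{question}

\section{The strength of indestructibility}

By \cite{U} and Proposition \ref{pres}, neither proper nor subcomplete forcing can destroy the generic extendibility of $\om_1$. In the presence of a core model, shooting a club can.

\begin{prop}\label{destroy}
If there is a core model $K$ over a countable base $x$, then some $\sigma$-distributive poset forces that $\om_1$ is not generically extendible.
\end{prop}
\begin{proof}
Fix a $\beth$-fixed point $\theta$. Say that $Z\prec K|\theta$ \emph{condenses} if its transitive collapse is $K|\gamma$ for some cardinal $\gamma$ of $K$.

\begin{claim}
The set $S$ of countable $Z\prec K|\theta$ which do not condense is stationary.
\end{claim}
\begin{proof}[Proof of Claim]
Otherwise there is $F:[K|\theta]^{<\om}\to K|\theta$ such that every $F$-closed set is an elementary substructure, and every countable one condenses. Take an $F$-closed $Y$ of size $\om_2$ with $\om_3\in Y$ such that $Y\cap\om_3$ is an ordinal $\xi>\om_2$. Let $M$ be its transitive collapse.

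Take a countable $X\prec H_{\theta^+}$ containing $F$, $Y$ and $K|\theta$. Both $X\cap Y$ and $X\cap K|\theta$ are $F$-closed. So the collapse of $X$ sends $M$ and $K|\theta$ to $K|\gamma_0$ and $K|\gamma_1$, for some cardinals $\gamma_0<\gamma_1$ of $K$. By elementarity, $M=K|\gamma$ for a cardinal $\gamma$ of $K$. It is a limit cardinal of $K$, because $M$ has no largest cardinal. The inverse of the collapse of $Y$ has critical point $\xi$ and sends it to $\om_3>\gamma>(\xi^+)^K$. This contradicts Lemma \ref{square}.
\end{proof}

Force with the countable continuous increasing sequences from $S$ of successor length. As $S$ is stationary, this poset is $\sigma$-distributive. It adds a continuous chain $\vec Z=\seq{Z_i\mid i<\om_1}$ of members of $S$ with union $K|\theta$. Call the extension $V'$.

Suppose that $\om_1$ is generically extendible in $V'$. Take a $\beth$-fixed point $\alpha>\theta$ of $V'$, and $j:V^{V'}_\alpha\to V_\beta^{V'[G]}$ with critical point $\om_1^V$. The term of $j(\vec Z)$ with index $\om_1^V$ is
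\[
\bigcup_{i<\om_1^V}j(Z_i)=j[K|\theta].
\]
By elementarity and (K1), its transitive collapse is not of the form $K|\gamma$ with $\gamma$ a cardinal of $K$. But this collapse is $K|\theta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Statement (1) implies (2), and Woodin cardinals are regular limit cardinals, so (1) implies (3)--(5). It also implies (6), because (1) is preserved by forcing.

Conversely, suppose that no inner model has a proper class of Woodin cardinals. Then (2)--(5) fail by Theorem \ref{class}. If $\om_1$ is generically extendible, Theorem \ref{dich} and Lemma \ref{reflect} give a core model over a countable base. So (6) fails by Proposition \ref{destroy}.
\end{proof}

By a result of Ikegami quoted in \cite[Section 7]{U}, the least generically extendible cardinal is the compactness number of Boolean valued second order logic. So we also have:

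\begin{cor}
The statement that the compactness number of Boolean valued second order logic is $\om_1$ in every generic extension is equiconsistent with a proper class of Woodin cardinals.
\end{cor}

\begin{thebibliography}{99}
\bibitem{ANS} A.~Andretta, I.~Neeman, J.~Steel, \emph{The domestic levels of $K^c$ are iterable.} Israel J. Math. 125, 157--201 (2001).
\bibitem{F} G.~Fuchs, \emph{Hierarchies of (virtual) resurrection axioms.} J. Symb. Log. 83, 283--325 (2018).
\bibitem{GS} V.~Gitman, R.~Schindler, \emph{Virtual large cardinals.} Ann. Pure Appl. Logic 169, 1317--1334 (2018).
\bibitem{J} R.~Jensen, \emph{Subcomplete forcing and $\mathcal L$-forcing.} Lect. Notes Ser. Inst. Math. Sci. Natl. Univ. Singap. 27, 83--182 (2014).
\bibitem{JSSS} R.~Jensen, E.~Schimmerling, R.~Schindler, J.~Steel, \emph{Stacking mice.} J. Symb. Log. 74, 315--335 (2009).
\bibitem{JS} R.~Jensen, J.~Steel, \emph{$K$ without the measurable.} J. Symb. Log. 78, 708--734 (2013).
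\bibitem{L} P.~B.~Larson, \emph{The stationary tower.} University Lecture Series 32 (2004).
\bibitem{MS} W.~Mitchell, E.~Schimmerling, \emph{Weak covering without countable closure.} Math. Res. Lett. 2, 595--609 (1995).
\bibitem{MSS} W.~Mitchell, E.~Schimmerling, J.~Steel, \emph{The covering lemma up to a Woodin cardinal.} Ann. Pure Appl. Logic 84, 219--255 (1997).
\bibitem{MiS} W.~Mitchell, R.~Schindler, \emph{A universal extender model without large cardinals in $V$.} J. Symb. Log. 69, 371--386 (2004).
\bibitem{MSW} S.~M\"uller, R.~Schindler, W.~H.~Woodin, \emph{Mice with finitely many Woodin cardinals from optimal determinacy hypotheses.} J. Math. Log. 20 (2020).
\bibitem{RS} T.~R\"asch, R.~Schindler, \emph{A new condensation principle.} Arch. Math. Logic 44, 159--166 (2005).
\bibitem{SZ} E.~Schimmerling, M.~Zeman, \emph{Square in core models.} Bull. Symb. Log. 7, 305--314 (2001).
\bibitem{Sch} R.~Schindler, \emph{Core models in the presence of Woodin cardinals.} J. Symb. Log. 71, 1145--1154 (2006).
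\bibitem{Schl} F.~Schlutzenberg, \emph{Iterability for (transfinite) stacks.} J. Math. Log. 21, 2150008 (2021).
\bibitem{St1} J.~Steel, \emph{The core model iterability problem.} Lecture Notes in Logic 8 (1996).
\bibitem{St2} J.~Steel, \emph{Core models with more Woodin cardinals.} J. Symb. Log. 67, 1197--1226 (2002).
\bibitem{St3} J.~Steel, \emph{An outline of inner model theory.} In: Handbook of Set Theory, 1595--1684 (2010).
\bibitem{U} T.~Usuba, \emph{Generically extendible cardinals.} arXiv:2209.12144.
\end{thebibliography}
\end{document}
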